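\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }
 {\nopagebreak\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\Q{{\cal Q}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\Mat{{\rm Mat}}
\def\Rp{{\rm Re}}
\def\Tr{{\rm Tr}}

\title{\bf GROWTH OF ENTANGLEMENT ENTROPY OF FREE FERMIONS
WITH RESPECT TO ARBITRARY TRANSLATION INVARIANT STATES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
We compute the entropy of a region of size $L$ at times of order $L$ for free
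lattice fermions started from an arbitrary translation invariant state. For
non-resonant ergodic states we prove that it saturates at the entropy of the
generalized Gibbs ensemble. For exponentially clustering states of zero mean
entropy on the nearest-neighbour chain, we show that the formula of Calabrese
and Cardy is valid exactly when the state is quasi-free.
\end{abstract}

\section{Introduction and statement of the results} \label{1}

The standard description of entanglement growth in an extended quantum system
is the quasi-particle picture, proposed by Calabrese and Cardy \cite{CC} in
2005. The initial state emits pairs of particles with opposite momenta, and a
pair contributes to the entropy of a region while exactly one of its members is
inside. For an interval of length $L$ in a chain of free fermions, the entropy
at time $t$ should then be
\begin{equation} \label{e1.1}
\frac1{2\pi}\int_{-\pi}^{\pi}\min(2|v(k)|t,L)\,b(\rho(k))\,dk+o(L).
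\end{equation}
Here $v$ is the group velocity, $\rho$ is the momentum distribution, and
$b(p)=-p\log p-(1-p)\log(1-p)$. Fagotti and Calabrese \cite{FC} derived this
formula for quenches between XY chains, and a rigorous linear lower bound for
such a quench was given in \cite{SWVC}. Periodic and inhomogeneous quasi-free
states were studied in \cite{BTC} and \cite{BFPC}. Alba and Calabrese \cite{AC}
conjectured an extension to integrable systems, based on the hypothesis that
the entanglement entropy saturates at the thermodynamic entropy of the
stationary state.

These derivations for free fermions need a quasi-free initial state, whose
entropy is determined by its two-point function. For other states, such as
ground states of interacting Hamiltonians, there is a weak coupling ansatz of
Bastianello and Collura \cite{BC}. There is also a phenomenological model of
Casini, Liu and Mezei \cite{CLM}, whose input is an unspecified function on
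sets of velocities. To our knowledge the following questions have remained open
for general states. Does the entropy have a limit on the scale $t\sim L$? Does
it grow linearly? Does it saturate at the thermodynamic value? When is
(\ref{e1.1}) correct? The relaxation theorems of \cite{LR,HKK,G,MS} do not
answer them, as they concern a region which stays fixed when $t\to\infty$.

We answer these questions by the method that Neshveyev \cite{N} used to extend
the formula of St{\o}rmer and Voiculescu \cite{SV} for the dynamical entropy of
Bogoliubov automorphisms. That method has two parts. First, the one-particle
spectrum is cut into slices, which are moved separately. Second, on a thin
slice a mode is almost an eigenvector of the modular operator, and so it is
almost independent of everything that commutes with it. In our situation the
slices are moved in space, each with its own velocity. The second part seems at
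first to be unavailable, since in \cite{N} it rests on the explicit modular
group of a quasi-free state. Our main observation is that the approximate
eigenvector relation holds on thin slices for {\it every} ergodic state.

Let $H=\ell^2(\Z^d)$. We identify it with $L^2(\T^d,\lambda)$ by
$\hat f(k)=\sum_xf(x)e^{-ikx}$, where $\T=\R/2\pi\Z$ and $\lambda$ is the
normalized Haar measure. Let $\A$ be the CAR algebra over $H$, let $\eps$ be a
real Lipschitz function on $\T^d$, and put $v=\nabla\eps$. The time evolution
is $\alpha_t(a(f))=a(U_tf)$, where $U_t$ is multiplication by $e^{it\eps}$.

Let $\omega$ be a translation invariant state on $\A$, with mean entropy
$s(\omega)$. Then $\omega(a^*(f)a(g))=(Af,g)$, where $A$ is multiplication by a
measurable function $\rho$, $0\le\rho\le1$. Put
$$
\mu(I)=\int_Ib(\rho(k))\,d\lambda(k).
$$
The gauge-invariant quasi-free state $\omega_A$ is the generalized Gibbs
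ensemble associated with $\omega$. Its mean entropy is $\mu(\T^d)$ \cite{F}.

In the GNS representation $(H_\omega,\Omega)$ the translations are implemented
by unitaries $\int e^{-ikx}dE(k)$. We call $q\in\T^d$ an {\it eigenfrequency}
if $E(\{q\})\ne0$. The state is ergodic if $E(\{0\})H_\omega=\C\Omega$, and
weakly mixing if in addition $0$ is the only eigenfrequency. A bounded Borel
set $\Lambda\subset\R^d$ is called {\it regular} if its boundary is a null set.
Its volume is denoted by $|\Lambda|$.

\begin{theorem} \label{1.1}
Let $\omega$ be a translation invariant state on $\A$. There is a function
$s_\omega$ on the Borel subsets of $\T^d$, depending only on $\omega$, with
the following properties.

(i) For every regular set $\Lambda$ and every $t\in\R$, the limit
$$
\Sigma_\Lambda(t)=\lim_{L\to\infty}\frac1{L^d}\,
 S\left(\omega\circ\alpha_{Lt}|_{\A(\ell^2(L\Lambda\cap\Z^d))}\right)
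$$
exists, and
$$
\Sigma_\Lambda(t)=\int_{\R^d}s_\omega(\{k\,|\,x+tv(k)\in\Lambda\})\,dx.
$$

(ii) Suppose that $\omega$ is ergodic, and that $\eps$ is $C^2$ with invertible
Hessian on an open set of full measure. Suppose also that, for every
eigenfrequency $q$ and every eigenfrequency $q'\ne0$,
\begin{equation} \label{e1.2}
v(k)\ne v(q-k)\quad\hbox{and}\quad v(k)\ne v(k-q')\quad\hbox{for almost all }k.
\end{equation}
Then $\displaystyle\lim_{t\to\infty}\Sigma_\Lambda(t)
=|\Lambda|\int_{\T^d}b(\rho(k))\,d\lambda(k)$.
\end{theorem}

The number $s_\omega(I)$ is the entropy per lattice site of the restriction of
$\omega$ to the particles with momenta in $I$; see Lemma~\ref{3.1}. Thus (i)
derives the model of \cite{CLM} from the microscopic dynamics and identifies
its input. Under the other assumptions of (ii), condition (\ref{e1.2}) is
automatic if $\omega$ is weakly mixing and $\eps$ is even. In particular, for
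$\eps(k)=-\sum_j\cos k_j$, part (ii) applies to every clustering state, with no
assumption on the rate of clustering.

For quasi-free states we recover the pair picture, in any dimension and without
regularity assumptions on the state. Here and below, quasi-free states other
than $\omega_A$ need not be gauge-invariant.

\begin{corollary} \label{1.2}
Let $\omega$ be quasi-free with $s(\omega)=0$. Then
$s_\omega(I)=\mu(I\setminus(-I))$. If $\eps$ is even, then
$$
\Sigma_\Lambda(t)=\int_{\T^d}|\Lambda\setminus(\Lambda+2tv(k))|\,d\mu(k).
$$
\end{corollary}

For an interval this is (\ref{e1.1}). The corollary also shows that
(\ref{e1.2}) cannot be dropped: if $\eps(k)=\sin k$, the members of a pair
never separate and $\Sigma_\Lambda=0$.

The last result concerns the rate of growth on the chain. We say that $\omega$
is {\it exponentially clustering} if each of its truncated correlation
functions decays exponentially in the diameter of the set of its arguments.

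\begin{theorem} \label{1.3}
Let $d=1$, $\Lambda=[0,1]$, and
$$
\Gamma=\int_\R\big[s_\omega(\{v\ge u\})+s_\omega(\{v\le u\})-s(\omega)\big]\,du.
$$

(i) We have $\Sigma_\Lambda(t)\le s(\omega)+\Gamma t$ for all $t\ge0$, with
equality if $2t\|v\|_\infty\le1$. Under the assumptions of
Theorem~\ref{1.1}(ii), $\Gamma>0$ unless $\omega=\omega_A$.

(ii) If $s(\omega)=0$, then $\Gamma\le2\int|v|\,d\mu$.

(iii) Suppose that $s(\omega)=0$, that $\omega$ is exponentially clustering,
and that $\eps$ is even with $v>0$ almost everywhere on $(0,\pi)$. Then
equality holds in (ii) if and only if $\omega$ is quasi-free.
\end{theorem}

The bound in (ii) is the initial slope of (\ref{e1.1}). By
\cite[Corollary 1.4]{N}, it is also twice the dynamical entropy
$h_{\omega_A}(\alpha_1)$. So, in the situation of (iii), formula (\ref{e1.1})
strictly overestimates the rate for every state which is not quasi-free. We
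treat only free dynamics and the von Neumann entropy. The conjecture of
\cite{AC} for interacting dynamics is not addressed.

\smallskip
Section~\ref{2} collects the entropy inequalities that we need. In
Section~\ref{3} we construct $s_\omega$ and prove Theorem~\ref{1.1}(i) and
Corollary~\ref{1.2}. Section~\ref{4} contains the estimate for thin slices,
from which Theorem~\ref{1.1}(ii) is deduced in Section~\ref{5}.
Theorem~\ref{1.3} is proved in Section~\ref{6}. Appendix~A extends the results
to Hamiltonians with pairing terms and to the XY chain. Appendix~B supplies an
auxiliary fact about slices of maximal entropy.

\section{Preliminaries} \label{2}

Scalar products are linear in the first argument, and
$\{a^*(f),a(g)\}=(f,g)1$. We write $a^\#$ for either $a$ or $a^*$, and put
$c(f)=a(f)+a^*(f)$. Then $\{c(f),c(g)\}=2\Rp(f,g)1$ and $\|a^\#(f)\|=\|f\|$.
The translation $V_x$ of $H$ is multiplication by $e^{-ikx}$, and $\tau_x$ is
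the corresponding automorphism of $\A$. A translation invariant state is even,
that is, it vanishes on odd elements \cite[Example 5.2.21]{BR}.

For a real subspace $K\subset H$, let $\A(K)$ be the C$^*$-algebra generated by
$c(f)$, $f\in K$. If $K$ has finite even dimension, then $\A(K)$ is a full
matrix algebra, and we write $S_\omega(K)$, or $S(K)$, for the von Neumann
entropy of $\omega|_{\A(K)}$. In the next two lemmas all subspaces are of this
kind, and dimensions, orthogonality and Hilbert-Schmidt norms are taken
over~$\R$. For complex-linear operators this only changes $\|\cdot\|_2^2$ by a
factor of~$2$.

The following inequalities are well known; cf.\ \cite{AM}.

\begin{lemma} \label{2.1}
If $\omega$ is even and $K_1,K_2,K_3$ are mutually orthogonal, then

(i) $|S(K_1\oplus K_2)-S(K_1)|\le S(K_2)\le\frac12\dim K_2\cdot\log2$;

(ii) $S(K_1\oplus K_2\oplus K_3)-S(K_2\oplus K_3)\le S(K_1\oplus K_2)-S(K_2)$.
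\end{lemma}

\begin{proof}
Multiply the odd elements of $\A(K_2\oplus K_3)$ by the parity operator of
$\A(K_1)$. This defines an isomorphism of $\A(K_2\oplus K_3)$ onto the relative
commutant of $\A(K_1)$ in $\A(K_1\oplus K_2\oplus K_3)$. It preserves $\omega$,
since $\omega$ is even. So the assertions reduce to the triangle inequality,
subadditivity and strong subadditivity for tensor products \cite{OP}.
\end{proof}

For a state $\varphi$ on $\Mat_m(\C)\otimes\Mat_2(\C)$, consider the
conditional entropy $S(\varphi)-S(\varphi|_{\Mat_m(\C)})$. Let $\kappa(\delta)$
be the supremum of the difference of the conditional entropies of two states at
norm distance at most $\delta$, taken over all $m$. Then $\kappa\le2\log2$. The
inequality of Alicki and Fannes \cite{AF} says that
$\kappa(\delta)\le4\delta\log2+2b(\delta)$ for small $\delta$. In particular,
$\kappa(\delta)\to0$ as $\delta\to0$.

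The next lemma is a soft version of the known bounds on entangling rates, such
as \cite{Br}. The projection onto $K$ is denoted by $P_K$.

\begin{lemma} \label{2.2}
For every $\gamma>0$ there is $C_\gamma$ such that, for every state and all
subspaces $K,K'$,
$$
|S(K)-S(K')|\le\gamma\min(\dim K,\dim K')+C_\gamma\|P_K-P_{K'}\|_2^2.
$$
\end{lemma}

\begin{proof}
Let $n=\dim K\le n'=\dim K'$. By the singular value decomposition there are
orthonormal bases $\{f_i\}$ of $K$ and $\{g_j\}$ of $K'$ with
$\Rp(f_i,g_j)=\delta_{ij}\cos\theta_i$, $0\le\theta_i\le\pi/2$. Then
$$
\|P_K-P_{K'}\|_2^2=n'-n+2\sum_{i\le n}\sin^2\theta_i.
$$
Removing the vectors $g_j$, $j>n$, changes $S(K')$ by at most
$\frac12(n'-n)\log2$.

Now replace $f_i$ by $g_i$, one index at a time. All the intermediate systems
are orthonormal. The $i$-th replacement is a rotation through the angle
$\theta_i$ in the plane of $f_i$ and $g_i$, and it fixes the other $n-1$
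vectors. It is implemented by a unitary
$u=\exp(\pm\frac12\theta_ic(f_i)c(f_i'))$, where $f_i'$ is a unit vector in
this plane orthogonal to $f_i$. The states $\omega$ and
$\omega\circ{\rm Ad}\,u$ are at distance at most $\theta_i$, and they agree on
the matrix algebra generated by any $n-2$ of the fixed vectors. Hence this step
changes the entropy by at most $\kappa(\theta_i)$. Finally,
$\kappa(\theta)\le\gamma+C_\gamma\sin^2\theta$ on $[0,\pi/2]$ if $C_\gamma$ is
large enough.
\end{proof}

For $M\in\N$, let $\Q_M$ be the partition of $\T^d$ into the $M^d$ cubes
$\frac{2\pi}M(j+[0,1)^d)$. For $Q\in\Q_M$, put
$$
e_Q=M^{d/2}\1_Q\in L^2(\T^d),\qquad
\rho_Q=\omega(a^*(e_Q)a(e_Q))=M^d\int_Q\rho\,d\lambda.
$$
The vectors $V_xe_Q$, $x\in M\Z^d$, form an orthonormal basis of $L^2(Q)$. If
$I$ is a union of cubes of $\Q_M$ and $X\subset\R^d$ is bounded, let
$$
K_M(I,X)={\rm span}_\C\{V_xe_Q\,|\,Q\subset I,\ x\in X\cap M\Z^d\}.
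$$
We write $P_I$ for the projection onto $L^2(I)$, and $\1_X$ for the projection
onto $\ell^2(X\cap\Z^d)$. If $\Lambda$ is regular, then for each $r$ only
$o(L^d)$ lattice points lie within distance $r$ of the boundary of $L\Lambda$.
This will be used without further mention.

\begin{lemma} \label{2.3}
If $\Lambda$ is regular, then
$\|P_{K_M(I,L\Lambda)}-\1_{L\Lambda}P_I\|_2^2=o(L^d)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $I=Q$ is a single cube. Put $P=P_{K_M(Q,L\Lambda)}$, so that
$P\le P_Q$. The square of the norm equals
$$
\Tr\,P+\Tr(\1_{L\Lambda}P_Q)
-2\sum_{x\in L\Lambda\cap M\Z^d}\|\1_{L\Lambda}V_xe_Q\|^2.
$$
Each of the two traces, as well as the sum, is $M^{-d}|\Lambda|L^d+o(L^d)$.
\end{proof}

For $u\in\ell^1(\Z^d)$ and $Y\in\A$, put $u*Y=\sum_xu(x)\tau_x(Y)$. Then
$(u*Y)\Omega=(\int\hat u\,dE)Y\Omega$. Translation invariance of $\omega$ gives
\begin{equation} \label{e2.1}
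\omega(a(f)(u*Y))=\omega(a(\overline{\hat u}f)Y),\qquad
\omega((u*Y)a(f))=\omega(Ya(\overline{\hat u}f)),
\end{equation}
where $\overline{\hat u}f$ is a product of functions on $\T^d$.

We also need the elementary properties of the Arveson spectrum of an element of
$\A$ with respect to $\tau$ \cite[Section 3.2.3]{BR}. The spectrum of $u*Y$
lies in the support of $\hat u$. The spectrum of $a^*(f)$ lies in the support
of $\hat f$. Taking adjoints changes the sign of the spectrum, and the spectrum
of a product lies in the sum of the spectra. If the spectrum of $Y$ lies in a
closed set $F$, then $Y\Omega\in E(F)H_\omega$.

\section{Ballistic limit of the entropy} \label{3}

We begin with the definition of $s_\omega$.

\begin{lemma} \label{3.1}
There is a unique function $s_\omega$ on the Borel subsets of $\T^d$ such that
\begin{equation} \label{e3.1}
|s_\omega(I)-s_\omega(J)|\le\lambda(I\triangle J)\log2
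\end{equation}
and, for all $M$, all unions $I$ of cubes of $\Q_M$ and all regular $\Lambda$,
\begin{equation} \label{e3.2}
S_\omega(K_M(I,L\Lambda))=s_\omega(I)|\Lambda|L^d+o(L^d).
\end{equation}
It has the following properties.

(i) $s_\omega(\T^d)=s(\omega)$, and
$s_\omega(I\cup J)+s_\omega(I\cap J)\le s_\omega(I)+s_\omega(J)$.

(ii) $|s_\omega(I\cup J)-s_\omega(I)|\le s_\omega(J)$ if $I$ and $J$ are
disjoint.

(iii) $0\le s_\omega\le\mu$, and $s_{\omega_A}=\mu$.
\end{lemma}

\begin{proof}
Fix $M$ and $I$. For a finite set $F\subset M\Z^d$ which precedes $0$ in the
lexicographic order, put
$$
g(F)=S(K_M(I,F\cup\{0\}))-S(K_M(I,F)).
$$
By Lemma~\ref{2.1}, $g$ is bounded and decreases as $F$ grows. Add the points
of $L\Lambda\cap M\Z^d$ one by one in the lexicographic order. Each point
contributes at least $\inf g$. For any fixed $F$, all but $o(L^d)$ of the
points contribute at most $g(F)$. This proves (\ref{e3.2}) with
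$s_\omega(I)=M^{-d}\inf g$.

By Lemmas~\ref{2.2} and~\ref{2.3}, this number does not depend on $M$. For
unions of cubes, (\ref{e3.1}), (i) and (ii) follow from Lemma~\ref{2.1}. Such
unions are dense in the measure algebra, so $s_\omega$ extends by continuity.

By subadditivity, $s_\omega(Q)\le M^{-d}b(\rho_Q)$ for $Q\in\Q_M$. Hence
$s_\omega(I)\le M^{-d}\sum_{Q\subset I}b(\rho_Q)$. The step functions with
values $\rho_Q$ converge to $\rho$ in $L^1$, so refining the partition gives
$s_\omega\le\mu$. Finally,
$$
\mu(\T^d)=s(\omega_A)\le s_{\omega_A}(I)+s_{\omega_A}(\T^d\setminus I)
\le\mu(I)+\mu(\T^d\setminus I),
$$
which forces $s_{\omega_A}(I)=\mu(I)$.
\end{proof}

Next we let each slice occupy its own region of space.

\begin{lemma} \label{3.2}
Let $\Lambda_Q$, $Q\in\Q_M$, be regular sets, and let $I(x)$ be the union of
the cubes $Q$ with $x\in\Lambda_Q$. Then
$$
\lim_{L\to\infty}L^{-d}S\Big(\bigoplus_QK_M(Q,L\Lambda_Q)\Big)
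=\int_{\R^d}s_\omega(I(x))\,dx.
$$
\end{lemma}

\begin{proof}
Partition $\bigcup_Q\Lambda_Q$ into finitely many regular sets $C_i$ on each of
which $I(x)$ has a constant value $I_i$. The space in question is
$\bigoplus_iK_i$, where $K_i=K_M(I_i,LC_i)$. By Lemma~\ref{2.1}, the difference
$$
\sum_iS(K_i)-S\Big(\bigoplus_iK_i\Big)
$$
is non-negative, and it does not decrease when each $K_i$ is enlarged to
$K_M(\T^d,LC_i)$. After this enlargement it is $o(L^d)$, by (\ref{e3.2})
applied to the sets $C_i$ and to their union. So it suffices to apply
(\ref{e3.2}) to each $K_i$.
\end{proof}

The evolution moves the slices into such a position. Fix a regular set
$\Lambda$ and $t\in\R$. For a function $w\colon\T^d\to\R^d$ with a constant
value $w_Q$ on each $Q\in\Q_M$, put
$$
\delta(w)=\int_{\T^d}|(\Lambda-tv(k))\triangle(\Lambda-tw(k))|\,d\lambda(k).
$$

\begin{lemma} \label{3.3}
We have
$$
\lim_{L\to\infty}L^{-d}\Big\|U_{Lt}\1_{L\Lambda}U_{Lt}^*
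-\sum_Q\1_{L(\Lambda-tw_Q)}P_Q\Big\|_2^2=\delta(w).
$$
\end{lemma}

\begin{proof}
Let $X=L\Lambda\cap\Z^d$, and let $y(k)\in\Z^d$ be the integer part of
$Ltw(k)$. Replacing $L(\Lambda-tw_Q)\cap\Z^d$ by $X-y(k)$, $k\in Q$, affects
only $o(L^d)$ points, so it does not affect the limit. Put
$\phi_L(q)=\sum_{x\in X}e^{-iqx}$. In the momentum representation, the kernels
of the two operators at the point $(k+q,k)$ are
$$
\phi_L(q)e^{iLt(\eps(k+q)-\eps(k))}\quad\hbox{and}\quad\phi_L(q)e^{iqy(k)}.
$$
After the substitution $q=p/L$, the quantity under the limit becomes
$$
\int_{[-\pi L,\pi L]^d}\frac{dp}{(2\pi)^d}\,|L^{-d}\phi_L(p/L)|^2
\int_{\T^d}\left|e^{iLt(\eps(k+p/L)-\eps(k))}-e^{ipy(k)/L}\right|^2d\lambda(k).
$$
The functions $L^{-d}\phi_L(p/L)$ are Riemann sums, and converge pointwise to
$\phi(p)=\int_\Lambda e^{-ipx}dx$. By Plancherel's theorem their $L^2$-norms
converge to that of $\phi$. Hence the weights in the outer integral converge to
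$|\phi|^2$ in $L^1$. The inner integral is at most $4$. Since $\eps$ is
differentiable almost everywhere, it tends to
$\int|e^{itpv(k)}-e^{itpw(k)}|^2d\lambda(k)$. One more application of
Plancherel's theorem identifies the limit with $\delta(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}(i)]
The entropy to be computed is $S(U_{Lt}\ell^2(L\Lambda\cap\Z^d))$. Put
$I_t(x)=\{k\,|\,x+tv(k)\in\Lambda\}$, and let $I^w(x)$ be defined in the same
way with $w$ in place of $v$. Apply Lemma~\ref{3.2} with
$\Lambda_Q=\Lambda-tw_Q$. Together with Lemmas~\ref{2.2}, \ref{2.3}
and~\ref{3.3}, it gives
$$
\limsup_{L\to\infty}\left|L^{-d}S(U_{Lt}\ell^2(L\Lambda\cap\Z^d))
-\int s_\omega(I^w(x))\,dx\right|\le2\gamma|\Lambda|+2C_\gamma\delta(w).
$$
By (\ref{e3.1}) and Fubini's theorem,
$$
\int|s_\omega(I^w(x))-s_\omega(I_t(x))|\,dx\le\delta(w)\log2.
$$
Let $w$ tend to $v$ in $L^1$, so that $\delta(w)\to0$, and then let
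$\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
By continuity we may assume that $I$ is a union of cubes. Up to null sets, so
are $I_0=I\cap(-I)$ and $I_1=I\setminus(-I)$. By translation invariance,
$\omega(a^*(f)a(g))$ couples only equal momenta, and $\omega(a(f)a(g))$ couples
only opposite momenta.

It follows that the quasi-free state $\omega$ is a product state for the
decomposition $L^2(I_0)\oplus L^2(\T^d\setminus I_0)$. Hence
$s_\omega(I_0)+s_\omega(\T^d\setminus I_0)=s(\omega)=0$, and so
$s_\omega(I_0)=0$. It also follows that $\omega=\omega_A$ on $\A(L^2(I_1))$.
Lemma~\ref{3.1} now gives $s_\omega(I)=s_\omega(I_1)=\mu(I_1)$.

If $\eps$ is even, then $k\in I_t(x)\setminus(-I_t(x))$ means, for almost all
$k$, that $x+tv(k)\in\Lambda$ and $x-tv(k)\notin\Lambda$. Integration over $x$
gives the second assertion.
\end{proof}

\section{Saturation of the entropy: basic estimate} \label{4}

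In this section $\omega$ is ergodic, and $M$ runs through a sequence tending to
infinity. For each $M$ we are given a set of cubes $\G_M\subset\Q_M$. For each
$Q\in\G_M$ we are given a set $N(Q)\subset\Q_M$ which contains $Q$, and we
denote the union of its cubes by $D_Q$. We assume the following.

\begin{itemize}
\item[(a)] The cardinalities of the sets $N(Q)$ are bounded uniformly in $M$
and $Q$.
\item[(b)] For every eigenfrequency $q$, the number of $Q\in\G_M$ with
$q\in\overline Q+\overline{D_Q}$ is $o(M^d)$. If $q\ne0$, the same is true of
the number of $Q\in\G_M$ with $q\in\overline Q-\overline{D_Q}$.
\end{itemize}

These conditions always hold for $N(Q)=\{Q\}$. All sums over $Q$ in this
section are over $\G_M$.

\begin{proposition} \label{4.1}
There are numbers $\kappa_Q\ge0$ with $\sum_Q\kappa_Q=o(M^d)$ such that
$$
S(K\oplus\C e_Q)-S(K)\ge b(\rho_Q)-\kappa_Q
$$
for every $Q\in\G_M$ and every finite-dimensional complex subspace
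$K\subset L^2(D_Q)$ orthogonal to $e_Q$.
\end{proposition}

The first step is a criterion for weak convergence to zero. By a {\it
generator} we mean one of the elements $a^\#(\delta_y)$, $y\in\Z^d$.

\begin{lemma} \label{4.2}
Let $Z_n\in\A$ be odd elements such that the vectors $Z_n\Omega$ and
$Z_n^*\Omega$ are bounded. Suppose that, for all generators $x$ and $x'$,
$$
\{x,Z_n\}\Omega\to0\ \hbox{ weakly},\qquad\|[x',\{x,Z_n\}]\|\to0.
$$
Then $Z_n\Omega\to0$ weakly.
\end{lemma}

\begin{proof}
Let $x=x_1\cdots x_r$ be a product of an odd number of generators. Then
$$
\{x,Z_n\}=\sum_{i=1}^r(-1)^{r-i}x_1\cdots x_{i-1}\{x_i,Z_n\}x_{i+1}\cdots x_r.
$$
By the second assumption, the factor $\{x_i,Z_n\}$ can be moved to the right
end with an error tending to zero. The first assumption then gives
$\omega(\{x,Z_n\})\to0$.

Pass to any subsequence along which $Z_n\Omega\to\zeta$ and
$Z_n^*\Omega\to\zeta'$ weakly. Applying the above to $x^*$, we get
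$$
(\zeta,x\Omega)+(x^*\Omega,\zeta')=0.
$$
By linearity and continuity, this holds for every odd $x\in\A$. Substitute
$x=Z_n$ and let $n\to\infty$. We obtain $\|\zeta\|^2+\|\zeta'\|^2=0$.
\end{proof}

For an odd element $Y$, put
\begin{align*}
\Delta_Q(Y)&=\omega(a(e_Q)Y)-(1-\rho_Q)\,\omega(\{a(e_Q),Y\})\\
&=\rho_Q\,\omega(a(e_Q)Y)-(1-\rho_Q)\,\omega(Ya(e_Q)).
\end{align*}
Let $\Delta_Q$ be the supremum of $|\Delta_Q(Y)|$ over all odd
$Y\in\A(L^2(D_Q))$ with $\|Y\|\le1$. For a faithful state, the vanishing of
$\Delta_Q$ is the KMS identity which says that $a(e_Q)$ is an eigenvector of
the modular group of the restricted state. So the next lemma plays the role of
\cite[Lemma 4.3]{N}.

\begin{lemma} \label{4.3}
We have $\sum_Q\Delta_Q=o(M^d)$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,\frac12)$. Let $\chi$ be a smooth function with compact
support in $(0,2\pi)^d$, $0\le\chi\le1$. For $Q=\frac{2\pi}M(j+[0,1)^d)$, put
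$$
\chi_Q(k)=\chi(Mk-2\pi j),\qquad g_Q=M^{d/2}\chi_Q.
$$
The norm $\|g_Q-e_Q\|$ does not depend on $M$ or $Q$, and we choose $\chi$ so
that it is at most $\gamma$. Define $u_Q$ by $\hat u_Q=\chi_Q$. Then
$|u_Q(x)|=M^{-d}|\psi(x/M)|$ for a fixed Schwartz function $\psi$. Hence the
norms $\|u_Q\|_1$ are bounded uniformly in $M$ and $Q$.

Choose an odd contraction $X_Q\in\A(L^2(D_Q))$ with
$|\Delta_Q(X_Q)|\ge\Delta_Q-\gamma$. Put $Y_Q=X_Q-\beta_Qa^*(e_Q)$, where the
scalar $\beta_Q$ is determined by
\begin{equation} \label{e4.1}
\omega(\{a(g_Q),Y_Q\})=0.
\end{equation}
Since $\|g_Q\|\le1$ and $(e_Q,g_Q)\ge\frac12$, we have $|\beta_Q|\le4$ and
$\|Y_Q\|\le5$. Multiplying $X_Q$ by a phase, we may assume that
$\omega(a(g_Q)Y_Q)\ge0$. As $\Delta_Q(a^*(e_Q))=0$, we have
$\Delta_Q(X_Q)=\Delta_Q(Y_Q)$. Replacing $e_Q$ by $g_Q$ changes this number by
at most $5\gamma$. So (\ref{e4.1}) gives
\begin{equation} \label{e4.2}
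\Delta_Q\le\omega(a(g_Q)Y_Q)+6\gamma.
\end{equation}

We now move the cutoff $\chi_Q$ from the mode to $Y_Q$, and assemble the
pieces into a single element
$$
Z_M=M^{-d/2}\sum_Qu_Q*Y_Q.
$$
By (\ref{e2.1}),
\begin{equation} \label{e4.3}
M^{-d}\sum_Q\omega(a(g_Q)Y_Q)=\omega(a(\delta_0)Z_M)
=(Z_M\Omega,a^*(\delta_0)\Omega).
\end{equation}
The last vector does not depend on $M$. Let us check that Lemma~\ref{4.2}
applies to $Z_M$.

The functions $\chi_Q$ have disjoint supports. So the vectors $(u_Q*Y_Q)\Omega$
are mutually orthogonal, and each has norm at most $5$. Hence
$\|Z_M\Omega\|\le5$. In the same way, $\|Z_M^*\Omega\|\le5$.

The element $u_Q*Y_Q$ is odd and lies in $\A(L^2(D_Q))$. It therefore
anticommutes with $a^\#(f)$ for $f\perp L^2(D_Q)$, and we can write
$$
\{a^\#(\delta_y),Z_M\}=M^{-d}\sum_Q\sum_{R\in N(Q)}B_{QR},\qquad
B_{QR}=M^{d/2}\{a^\#(P_R\delta_y),u_Q*Y_Q\}.
$$
Since $\|P_R\delta_y\|=M^{-d/2}$, the elements $B_{QR}$ are uniformly bounded.
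By (a), there are $O(M^d)$ of them. Each is an even element of $\A(L^2(D_Q))$,
so for any generator $x'$,
$$
\|[x',B_{QR}]\|\le2\lambda(D_Q)^{1/2}\|B_{QR}\|=O(M^{-d/2}).
$$
This verifies the commutator condition of Lemma~\ref{4.2}.

It remains to show that $(\{a^\#(\delta_y),Z_M\}\Omega,\xi)\to0$. The
anticommutators are bounded, so it is enough to consider eigenvectors $\xi$ and
vectors $\xi$ with continuous spectral measure. The spectrum of $B_{QR}$ lies
in $F_{QR}=\overline Q+\overline R$ if $a^\#=a^*$, and in
$F_{QR}=\overline Q-\overline R$ if $a^\#=a$. Hence
$$
|(B_{QR}\Omega,\xi)|\le\|B_{QR}\|\,\|E(F_{QR})\xi\|.
$$
The sets $F_{QR}$ have diameter $O(1/M)$. If the spectral measure of $\xi$ is
continuous, the right-hand side therefore tends to zero uniformly in $Q$ and
$R$. If $\xi$ is an eigenvector with eigenfrequency $q$, then by (b) only
$o(M^d)$ of the terms are non-zero, except when $q=0$ and $a^\#=a$.

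In this last case we may take $\xi=\Omega$, by ergodicity. By (\ref{e2.1}),
$$
\omega(\{a(\delta_y),Z_M\})=M^{-d}\sum_Q\omega(\{a(V_yg_Q),Y_Q\}).
$$
The vector $V_yg_Q$ differs from a scalar multiple of $g_Q$ by $O(|y|/M)$ in
norm. So the sum tends to zero by (\ref{e4.1}).

Thus $Z_M\Omega\to0$ weakly. By (\ref{e4.2}) and (\ref{e4.3}),
$\limsup M^{-d}\sum_Q\Delta_Q\le6\gamma$, and $\gamma$ was arbitrary.
\end{proof}

We now pass from the eigenvector relation to independence, as in
\cite[Lemma 4.2]{N}.

\begin{proof}[Proof of Proposition \ref{4.1}]
Write $a=a(e_Q)$. Let $x\in\A(K)$ be even and $y\in\A(K)$ be odd. Then
$\{a,xa^*\}=x$ and $\{a,y\}=0$. Taking $Y=xa^*$ and $Y=y$ in the definition of
$\Delta_Q$, we get
\begin{equation} \label{e4.4}
|\omega(xaa^*)-(1-\rho_Q)\omega(x)|\le\Delta_Q\|x\|,\qquad
|\omega(ay)|\le\Delta_Q\|y\|.
\end{equation}
Consider the decomposition $\A(K\oplus\C e_Q)=\A(K)\otimes\Mat_2(\C)$ from the
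proof of Lemma~\ref{2.1}. Let $\varphi$ be the product of the two marginals of
$\omega$. It is an even state, and its conditional entropy is $b(\rho_Q)$.

An even contraction in this algebra has the form
$$
x_0aa^*+x_1a^*a+y_0a+y_1a^*,
$$
where $x_i$ are even and $y_i$ are odd contractions in $\A(K)$. The value of
$\varphi$ on it is $(1-\rho_Q)\omega(x_0)+\rho_Q\omega(x_1)$. By (\ref{e4.4}),
the restriction of $\omega$ is at distance at most $4\Delta_Q$ from $\varphi$.
So we may take $\kappa_Q=\kappa(4\Delta_Q)$. The function $\kappa$ is bounded
and tends to zero at zero, and hence Lemma~\ref{4.3} gives
$\sum_Q\kappa_Q=o(M^d)$.
\end{proof}

\section{Saturation of the entropy: end of the proof} \label{5}

In this section we prove Theorem~\ref{1.1}(ii). As before, let
$I_t(x)=\{k\,|\,x+tv(k)\in\Lambda\}$. By Lemma~\ref{3.1}(iii),
$$
\Sigma_\Lambda(t)\le\int\mu(I_t(x))\,dx=|\Lambda|\,\mu(\T^d).
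$$
So only a lower bound is needed, and we may let $t\to\infty$ along a sequence.

Fix $\gamma>0$. Let $O$ be the open set of full measure on which $\eps$ is
$C^2$ with invertible Hessian. Choose a compact set $G\subset O$ with
$\lambda(G)>1-\gamma$. On a compact neighbourhood of $G$ in $O$, the function
$v$ is Lipschitz, say with constant $C$. Choose $r>0$ so large that
$$
|\Lambda\triangle(\Lambda+z)|<\gamma\quad\hbox{for}\quad|z|\le2\pi\sqrt d\,C/r.
$$
Put $M=\lceil rt\rceil$, and let $\G_M$ consist of the cubes which meet $G$.
For $Q\in\G_M$, choose $k_Q\in Q\cap G$ and put
$$
w_Q=v(k_Q),\qquad
N(Q)=\{R\in\G_M\,|\,|w_R-w_Q|\le t^{-1}{\rm diam}\,\Lambda\}.
$$

We check conditions (a) and (b) of Section~\ref{4}. By the inverse function
theorem, $G$ is covered by finitely many open sets on each of which
$|v(k)-v(k')|\ge c|k-k'|$ for some $c>0$. In each of these sets, the points
$k_R$ with $R\in N(Q)$ form a set of diameter $O(1/M)$. This gives (a).

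Suppose that $q\in\overline Q+\overline R$ for some $R\in N(Q)$. Then for every
$k\in Q$ the point $q-k$ is within $O(1/M)$ of $k_R$, and so
$|v(k)-v(q-k)|=O(1/M)$. If $q$ is an eigenfrequency, the measure of the set of
such $k$ tends to zero by (\ref{e1.2}). The case
$q\in\overline Q-\overline R$, $q\ne0$, is handled in the same way with
$v(k-q)$. This gives (b).

For $x\in\R^d$, let $J(x)$ be the set of cubes $Q\in\G_M$ with
$x+tw_Q\in\Lambda$, and let $I'(x)$ be their union. If $Q\in J(x)$, then
$J(x)\subset N(Q)$. Build up the space $K_M(I'(x),L\Lambda)$ by adding its
basis vectors one at a time. By translation invariance and
Proposition~\ref{4.1}, a vector $V_ye_Q$ increases the entropy by at least
$b(\rho_Q)-\kappa_Q$. Therefore
$$
s_\omega(I'(x))\ge M^{-d}\sum_{Q\in J(x)}(b(\rho_Q)-\kappa_Q).
$$
By concavity, $M^{-d}b(\rho_Q)\ge\mu(Q)$. Integrating over $x$, we obtain
$$
\int s_\omega(I'(x))\,dx\ge|\Lambda|\,\mu(G)-o(1)
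\ge|\Lambda|\,(\mu(\T^d)-\gamma\log2)-o(1).
$$

For large $t$ and $k\in Q\in\G_M$, we have $t|v(k)-w_Q|\le2\pi\sqrt d\,C/r$.
The cubes outside $\G_M$ have total measure less than $\gamma$. Hence
$$
\int\lambda(I'(x)\triangle I_t(x))\,dx\le\gamma+\gamma|\Lambda|.
$$
By (\ref{e3.1}) and Theorem~\ref{1.1}(i), we conclude that
$$
\liminf_{t\to\infty}\Sigma_\Lambda(t)
\ge|\Lambda|\,\mu(\T^d)-\gamma(1+2|\Lambda|)\log2.
$$
Letting $\gamma\to0$ finishes the proof of Theorem~\ref{1.1}.

\section{Rate of growth of the entropy} \label{6}

\begin{proof}[Proof of Theorem \ref{1.3}]
(i) For $t=0$ we have $\Sigma_\Lambda(0)=s(\omega)$. For $t>0$, write
$I_t(x)=I_1\cap I_2$, where $I_1=\{v\ge-x/t\}$ and $I_2=\{v\le(1-x)/t\}$. Since
$I_1\cup I_2=\T$, Lemma~\ref{3.1}(i) gives
$$
s_\omega(I_t(x))\le s_\omega(I_1)+s_\omega(I_2)-s(\omega).
$$
If $2t\|v\|_\infty\le1$, then for each $x$ one of the sets $I_1$, $I_2$ has
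full measure, and equality holds. For $x\ne0,1$, the right-hand side equals
$$
\big[s_\omega(I_1)-s(\omega)\1_{(0,\infty)}(x)\big]
+\big[s_\omega(I_2)-s(\omega)\1_{(-\infty,1)}(x)\big]+s(\omega)\1_{(0,1)}(x).
$$
Substitute $u=-x/t$ in the first bracket and $u=(1-x)/t$ in the second. We find
that the integral over $x$ is $\Gamma t+s(\omega)$.

By Lemma~\ref{3.1}(i), $\Gamma\ge0$. If $\Gamma=0$ and Theorem~\ref{1.1}(ii)
applies, then $\mu(\T)\le s(\omega)$. By Lemma~\ref{3.1}(iii) and Theorem~B.1
with $M=1$, this implies that $\omega=\omega_A$.

(ii) If $s(\omega)=0$, then $s_\omega(I)=s_\omega(\T\setminus I)$ by
Lemma~\ref{3.1}(ii). The set $\{v=u\}$ is null for all but countably many $u$.
Hence
\begin{align*}
\Gamma&=2\int_0^\infty s_\omega(\{v\ge u\})\,du
+2\int_{-\infty}^0s_\omega(\{v\le u\})\,du\\
&\le2\int_0^\infty\mu(\{v\ge u\})\,du+2\int_{-\infty}^0\mu(\{v\le u\})\,du
=2\int|v|\,d\mu.
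\end{align*}

(iii) If $\omega$ is quasi-free, equality follows from Corollary~\ref{1.2}.
Conversely, suppose that equality holds. Then
$s_\omega(\{v\ge u\})=\mu(\{v\ge u\})$ for almost all $u>0$. Letting $u\to0$,
we get $s_\omega(Q)=\mu(Q)$ for $Q=[0,\pi)\in\Q_2$. By Theorem~B.1,
$\omega=\omega_A$ on $\A(L^2(Q))$.

Consider a truncated function $\omega^T$ of even order $r\ge4$. Put
$\sigma_i=1$ if its $i$-th argument is a creation operator, and $\sigma_i=-1$
otherwise. By translation invariance, for smooth $\hat f_i$ we have
$$
\omega^T(a^\#(f_1),\ldots,a^\#(f_r))=\int_T\Phi(k)\prod_i\hat f_i^\#(k_i)\,dk,
\qquad T=\Big\{k\in\T^r\,\Big|\,\sum_i\sigma_ik_i=0\Big\}.
$$
Here $\hat f_i^\#$ is $\hat f_i$ if $\sigma_i=1$ and its complex conjugate
otherwise, and $dk$ is the Haar measure of $T\cong\T^{r-1}$. The function
$\Phi$ is real-analytic, because $\omega$ is exponentially clustering.

The left-hand side vanishes when all the $\hat f_i$ are supported in $(0,\pi)$.
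So $\Phi=0$ on the open subset $T\cap(0,\pi)^r$ of $T$. This subset is not
empty: on $(0,\pi)^r$, the real number $\sum_i\sigma_ik_i$ fills an interval of
length $r\pi>2\pi$. As $T$ is connected, $\Phi=0$. The truncated functions of
odd order vanish because $\omega$ is even. Thus $\omega$ is quasi-free.
\end{proof}

\section*{Appendix A}

A quadratic Hamiltonian with pairing terms is usually diagonalized by a
real-linear transformation. Such a transformation is invisible on the scale we
consider.

\medskip\noindent
{\bf Theorem A.1} {\it Let $W$ be a real-linear orthogonal operator on $H$
which commutes with translations, and let $\alpha_W(c(f))=c(Wf)$. Then the
limit $\Sigma_\Lambda(t)$ exists for the state $\omega$ and the flow
$\alpha_W\circ\alpha_t\circ\alpha_W^{-1}$. It equals the limit for the state
$\omega\circ\alpha_W$ and the flow $\alpha_t$.}

\medskip
\begin{proof}
Let $X=L\Lambda\cap\Z^d$. The entropy in question is
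$S_{\omega\circ\alpha_W}(U_{Lt}W^{-1}\ell^2(X))$. The operator $W$ is
convolution with a square summable family of real $2\times2$ matrices $W(z)$.
By dominated convergence,
$$
\|W^{-1}\1_XW-\1_X\|_2^2
=\sum_z\|W(z)\|_2^2\,{\rm card}(X\triangle(X+z))=o(L^d).
$$
By Lemma~\ref{2.2}, the factor $W^{-1}$ can be omitted at a cost of $o(L^d)$.
\end{proof}

After the Jordan-Wigner transformation, the dynamics of the XY chain in a
transverse field has this form \cite{LSM}. The transformation identifies the
even observables of the spins and of the fermions in any interval. Averaging a
state of the spins over the parity automorphism changes its entropy on an
interval by at most $\log2$, at any time. Consequently, Theorem~\ref{1.1}(i)
gives the entropy of an interval in the XY chain for every translation
invariant initial state of the spins.

\section*{Appendix B}

Section~\ref{6} used the following fact.

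\medskip\noindent
{\bf Theorem B.1} {\it Let $d=1$ and $Q\in\Q_M$. If $s_\omega(Q)=\mu(Q)$, then
$\omega=\omega_A$ on $\A(L^2(Q))$.}

\medskip
For $M=1$ and $\rho$ in the Wiener algebra with $0<\rho<1$, this is a theorem
of Jak\v si\'c, Pillet and Szczepanek \cite{JPS}, which goes back to a
suggestion in \cite{LR}. On a slice the symbol is in general discontinuous, so
we give a different argument. It follows Marton's proof of the
transport-entropy inequality \cite{Ma}, in the quantum form of \cite{DMTL}.

\medskip
\begin{proof}
Put $f_n=V_{Mn}e_Q$. It suffices to show that $\omega(y)=\omega_A(y)$ for
$y=c(w_1)\cdots c(w_{2r})$, where the $w_j$ are distinct vectors of the form
$f_n$ or $if_n$. Let $K$ be the complex span of $f_1,\ldots,f_N$. Let $F$ be
the sum of those translates $\tau_{Mn}(y)$ which lie in $\A(K)$. There are
$N-O(1)$ of them.

Denote by $y_j$ the product $y$ with the $j$-th factor omitted. For $g\in K$,
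$$
[c(g),F]=2\sum_j(-1)^{j-1}\sum_n\Rp(g,V_{Mn}w_j)\,\tau_{Mn}(y_j).
$$
Fix $j$, and let $n$ run through one residue class modulo a large integer
depending on $y$. The corresponding elements $\tau_{Mn}(y_j)$ are anticommuting
unitaries, all self-adjoint or all skew-adjoint. The norm of a real linear
combination of them is the Euclidean norm of the coefficients. Hence
$\|[c(g),F]\|\le C\|g\|$, where $C$ depends only on $y$.

Let $g_1,\ldots,g_N$ be an orthonormal eigenbasis of $P_KA|_K$, with
eigenvalues $p_i$, and let $K_i$ be the complex span of $g_1,\ldots,g_i$. As in
Lemma~\ref{2.1}, we can write $\A(K)=\Mat_2(\C)^{\otimes N}$ so that the first
$i$ factors generate $\A(K_i)$. In this decomposition $\omega_A$ is a product
state, and it has the same one-factor marginals as $\omega$. Let
$E_i\colon\A(K)\to\A(K_i)$ be the corresponding $\omega_A$-preserving
conditional expectation, and put $F_i=E_i(F)$.

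The element $F_i$ is even, and its commutators with $c(g_i)$ and $c(ig_i)$ have
norm at most $C$. Average $F_i$ over the group generated by conjugation with
these two unitaries. The result lies in $\A(K_{i-1})$ and is within distance
$C$ of $F_i$. Therefore $\|F_i-F_{i-1}\|\le2C$.

The relative entropy of $\omega$ with respect to $\omega\circ E_{i-1}$ on
$\A(K_i)$ is
$$
d_i=S_\omega(K_{i-1})+b(p_i)-S_\omega(K_i),
$$
and $\sum_id_i=S_{\omega_A}(K)-S_\omega(K)$. This sum is $o(N)$, by the
hypothesis and Lemma~\ref{3.1}. Since $E_{i-1}(F_i-F_{i-1})=0$, Pinsker's
inequality \cite{OP} gives $|\omega(F_i-F_{i-1})|\le2C\sqrt{2d_i}$. Summing
over $i$, we obtain
$$
|\omega(F)-\omega_A(F)|\le2C\Big(2N\sum_id_i\Big)^{1/2}=o(N).
$$
The left-hand side equals $(N-O(1))\,|\omega(y)-\omega_A(y)|$, so
$\omega(y)=\omega_A(y)$.
\end{proof}

\end{document}
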